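\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Positional games on random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Stojakovi\'c and Szab\'o on Maker/Breaker games played on the edges of $G(n,p)$. They concern the threshold probability and the threshold bias of the connectivity, perfect matching, Hamiltonian cycle and clique games. One family of sets gives Maker's win in the first three games. In the biased clique game, Breaker's win comes from one moment computation and Maker's from a comparison of two expectations. The only external results needed are classical facts about graphs and probability.
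\end{abstract}

\section{Introduction}

\paragraph{Biased games.}
Let $X$ be a finite set, the \emph{board}, and let $\cf\subseteq 2^X$ be a family of \emph{winning sets}. In the $(a:b)$ game Maker and Breaker take turns, Maker first, claiming $a$ and $b$ free elements respectively until none is left. Here $a$ and $b$ are positive integers. Maker wins if he occupies a member of $\cf$, and Breaker wins otherwise. Exactly one player has a winning strategy. Extra elements never hurt a player, so our strategies may claim fewer elements than allowed.

Our boards are edge sets of graphs on $n$ vertices. The winning sets are the spanning trees ($\ct$), the perfect matchings ($\cm$, with $n$ even), the Hamiltonian cycles ($\ch$), or the $k$-cliques for a fixed $k\ge3$ ($\ck_k$). Let $b_\cf$ be the least $b$ for which Breaker wins the $(1:b)$ game on $K_n$. Chv\'atal and Erd\H os \cite{ce} showed that $b_\ct=\Theta(n/\log n)$, and Bednarska and \L uczak \cite{bl} that $b_{\ck_k}=\Theta(n^{2/(k+1)})$.

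\paragraph{Random boards.}
Stojakovi\'c and Szab\'o \cite{ss} moved these games to the random graph $G(n,p)$. Write a.s.\ for ``with probability tending to $1$''. The \emph{threshold probability} $p_\cf$ is defined up to a constant factor: the $(1:1)$ game on $G(n,p)$ is a.s.\ won by Breaker if $p=o(p_\cf)$, and by Maker if $p=\omega(p_\cf)$.

\begin{theorem}[\cite{ss}]\label{main1}
The threshold probabilities satisfy
\begin{itemize}
\item[(i)] $p_\ct=\frac{\log n}{n}$,
\item[(ii)] $p_\cm=\frac{\log n}{n}$,
\item[(iii)] $\frac{\log n}{n}\le p_\ch\le\frac{\log n}{\sqrt n}$,
\item[(iv)] $n^{-\frac2{k+1}-\eps}\le p_{\ck_k}\le n^{-\frac2{k+1}}$ for all fixed $k\ge4$ and $\eps>0$,
\item[(v)] $p_{\ck_3}=n^{-\frac59}$.
\end{itemize}
\end{theorem}

Their second theorem concerns $b^p_\cf$, the least bias with which Breaker a.s.\ wins on $G(n,p)$. We prove each lower bound on $b^p_\cf$ by showing that Maker wins a.s.\ below it.

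\begin{theorem}[\cite{ss}]\label{main2}
There is a constant $C$ such that
\begin{itemize}
\item[(i)] $b^p_\ct=\Theta(pb_\ct)=\Theta\big(\frac{pn}{\log n}\big)$ for $p\ge C\frac{\log n}{n}$,
\item[(ii)] $b^p_\cm=\Theta(pb_\cm)=\Theta\big(\frac{pn}{\log n}\big)$ for $p\ge C\frac{\log n}{n}$,
\item[(iii)] $\Omega\big(\frac{p\sqrt n}{\log n}\big)\le b^p_\ch\le O\big(\frac{pn}{\log n}\big)$ for $p\ge C\frac{\log n}{\sqrt n}$,
\item[(iv)] $b^p_{\ck_k}=\Theta(pb_{\ck_k})=\Theta\big(pn^{\frac2{k+1}}\big)$ for $k\ge3$ and $p=\Omega\big(n^{-\frac2{k+1}}\log^{k-2}n\big)$.
\end{itemize}
\end{theorem}

The proof in \cite{ss} gives (iv) with $\log^{6k+12}n$ in place of $\log^{k-2}n$. The case $p=1$ yields the orders of $b_\ct$, $b_\cm$ and $b_{\ck_k}$, so we need not assume them.

Several of these bounds have since been sharpened. For the first three games see \cite{hkss,bfhk} and the work of Ferber, Glebov, Krivelevich and Naor \cite{fgkn}, who closed the gap in Theorem~\ref{main2}(iii) using expanders, boosters and a list of pseudorandom properties of $G(n,p)$. M\"uller and Stojakovi\'c \cite{ms} removed the $\eps$ from Theorem~\ref{main1}(iv). Nenadov, Steger and Stojakovi\'c \cite{nss} extended this to other graphs, with Maker's win coming from the random Ramsey theorem or from hypergraph containers. Kusch, Ru\'e, Spiegel and Szab\'o \cite{krss} generalized \cite{bl} along its original lines, and explicit constants for the $K_4$-game on $K_n$ appear in \cite{lnr}. We do not reprove these sharper results.

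\paragraph{The present proof.}
The longest part of \cite{ss} is the clique game. There Breaker plays two auxiliary games, against clusters and against simple fans, and the analysis imports three results from \cite{bl}: a bound on clusters, a count of independent sets, and a resilience lemma for random graphs. All of these disappear here.

We keep the plan of \cite{bl} in which half of Breaker's bias blocks threats and the rest follows a potential. Our potential counts \emph{ordered lists of threats, with repetitions and arbitrary overlaps}. Its mean over the board is bounded one entry at a time, in the manner of the moment method of Janson, Oleszkiewicz and Ruci\'nski \cite{jor}. Maker plays randomly, as in \cite{bl}, and tosses a coin for each edge, an idea also found in \cite{fkn}. Only expectations are needed to analyze his play. We estimate them by deletion and bounded differences, following Bollob\'as \cite{bol}.

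In the other three games Maker acts as the blocker in an auxiliary game, and Hamiltonicity comes from \cite{ce2}, both as in \cite{ss}. One family of sets replaces the four used there, and a halving argument replaces the box game of \cite{ce}. For the unbiased clique game we take from \cite{ss} the collections of cliques, the degeneracy strategy and the graph $K_5$ minus an edge. Their two density lemmas become one edge count. Their analysis of minimal triangle collections is avoided by letting Breaker order the vertices \emph{after} Maker's first move.

Section~\ref{s:criteria} contains one winning criterion for each player. Section~\ref{s:games} treats the biased games and Section~\ref{s:unbiased} the unbiased clique game. Section~\ref{s:open} states a remaining question.

\paragraph{Notation and tools.}
Throughout, $G$ is $G(n,p)$, logarithms are natural unless a base is shown, and $n$ is large. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph $H$, and often identify $H$ with its edge set. We use the following classical results.
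\begin{itemize}
\item A graph has a perfect matching if deleting any vertex set $Z$ leaves at most $|Z|$ odd components (Tutte \cite{tutte}).
\item A graph on at least three vertices is Hamiltonian if its connectivity is at least its independence number (Chv\'atal and Erd\H os \cite{ce2}).
\item If $p=o(\log n/n)$, then $G$ a.s.\ has an isolated vertex. If $H$ is a fixed graph, no subgraph of $H$ has larger average degree than $H$, and $p=\omega(n^{-v(H)/e(H)})$, then $G$ a.s.\ contains $H$ (Erd\H os and R\'enyi \cite{er}).
\item $\Pr[\mathrm{Bin}(n,p)\ge2np]\le \exp(-np/3)$ (Chernoff). If $\Psi$ is a function of $N$ independent variables and changing one of them changes $\Psi$ by at most $\theta$, then $\Pr[\Psi\le\E\Psi-t]\le\exp(-2t^2/(N\theta^2))$ for $t>0$ (bounded differences \cite{mcd}).
\end{itemize}

\section{Two criteria}\label{s:criteria}

The first criterion is Beck's biased version \cite{beck} of the Erd\H os--Selfridge theorem \cite{es}, in its counting form. We include the standard proof.

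\begin{lemma}\label{l:beck}
Let $\ca$ be a finite family of subsets of the board, with repetitions allowed. In the $(a:b)$ game Breaker can ensure that Maker occupies at most
\[
(1+b)\sum_{A\in\ca}(1+b)^{-|A|/a}
\]
members of $\ca$. This remains true if Breaker receives extra elements at any time.
\end{lemma}

\begin{proof}
Put $\mu=(1+b)^{1/a}$. Give $A$ weight $0$ if Breaker owns one of its elements, and otherwise weight $\mu^{-u}$, where $u$ is the number of its free elements. The \emph{load} of a free element is the total weight of the sets containing it. Breaker claims, $b$ times in succession, a free element of largest load.

An element claimed by Breaker lowers the total weight by its load and raises no load. So if $\ell$ is the largest load after his move, the total has dropped by at least $b\ell$. An element claimed by Maker raises the total by $\mu-1$ times its load and multiplies each load by at most $\mu$. His next move therefore adds at most $(\mu-1)(1+\mu+\dots+\mu^{a-1})\ell=b\ell$. Thus the total never exceeds $(1+b)\sum_A\mu^{-|A|}$, which bounds it after Maker's first move. Every set occupied by Maker has weight $1$.
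\end{proof}

\begin{corollary}\label{c:hit}
Let $\ca$ be a family of subsets of $E(K_n)$ with $\sum_{A\in\ca}\exp(-p|A|/(2b))\to0$. Then a.s.\ Maker can claim an edge of every $A\in\ca$ in the $(1:b)$ game on $G$.
\end{corollary}

\begin{proof}
Since $1-2^{-x}\ge x/2$ for $0\le x\le1$, we have
\[
\E\,2^{-|A\cap G|/b}=\big(1-p(1-2^{-1/b})\big)^{|A|}\le\exp(-p|A|/(2b)).
\]
By Markov's inequality, a.s.\ $2\sum_A2^{-|A\cap G|/b}<1$. Apply Lemma~\ref{l:beck} to the sets $A\cap G$, with the roles of the players exchanged.
\end{proof}

The second criterion is for Maker. For $S\subseteq X$, let $\tau(S)$ be the least number of elements whose removal from $S$ leaves no winning set. Let $X_\theta$ contain each element of $X$ independently with probability $\theta$.

\begin{lemma}\label{l:coin}
If $\E\,\tau(X_\theta)>b\theta^2|X|$ for some $\theta\in(0,1]$, then Maker wins the $(1:b)$ game.
\end{lemma}

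\begin{proof}
Suppose Breaker follows a fixed winning strategy. Maker runs through $X$ in a fixed order and tosses for each element a coin that shows heads with probability $\theta$. On heads he claims the element if it is free, and Breaker replies. If Breaker already owns it, we call it \emph{lost}, and Maker passes to the next coin.

The set $S$ of elements with heads is distributed as $X_\theta$. Maker owns all of $S$ except the lost elements and has no winning set, so at least $\tau(S)$ elements are lost. Whether Breaker owns an element just before its coin is tossed is independent of that coin, and he claims at most $b|S|$ elements in all. Hence the expected number of lost elements is at most $\theta\cdot b\,\E|S|=b\theta^2|X|$, a contradiction.
\end{proof}

\section{Games}\label{s:games}

\subsection{Connectivity and perfect matching games}

Breaker wins $\ct$, $\cm$ and $\ch$ if he isolates a vertex in Maker's graph. For $p=o(\log n/n)$ the board a.s.\ does this for him. For larger $p$ he uses the following strategy.

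\begin{theorem}\label{t:isolate}
If $p\ge4\log n/n$ and $b\ge9pn/\log n$, then a.s.\ Breaker can isolate a vertex in the $(1:b)$ game on $G$.
\end{theorem}

\begin{proof}
By the Chernoff bound, a.s.\ all degrees of $G$ are at most $2np$. Put $h=\lceil2np/\log n\rceil$ and $m=\lfloor\log_2(n-2)\rfloor$, so that $4h\le b$ and $m-1\ge\log n$. After Maker's first move, Breaker chooses a set $S$ of $2^m$ vertices untouched by Maker.

In one \emph{phase} Breaker goes through $S$, four vertices per move, and claims $h$ free edges at each vertex, or all of them if fewer remain. This takes $|S|/4$ rounds, in which Maker touches at most $|S|/2$ vertices. Breaker then replaces $S$ by a subset of $|S|/2$ untouched vertices. After $m-1$ phases two untouched vertices remain. Since $h(m-1)\ge2np$, Breaker owns every edge at them.
\end{proof}

Maker has the same goal in all three games. Call a graph \emph{$D$-bridged} if it has an edge between $U$ and $W$ for every partition $(U,W,Z)$ of its vertex set with $U,W\ne\emptyset$ and
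\begin{equation}\label{e:bridge}
|U||W|\ge D\big(|U|+\min\{|W|,|Z|\}\big).
\end{equation}

\begin{lemma}\label{l:bridge}
If $b\le pD/(4\log n)$, then a.s.\ Maker can build a spanning $D$-bridged graph in the $(1:b)$ game on $G$.
\end{lemma}

\begin{proof}
A partition is determined by $U$ and either one of $W$ and $Z$. So at most $2(2n)^m$ partitions have $|U|+\min\{|W|,|Z|\}=m$. For each partition satisfying (\ref{e:bridge}), take the set of all pairs between $U$ and $W$. For this family the sum in Corollary~\ref{c:hit} is at most
\[
\sum_{m\ge1}2(2n)^m\exp\Big(-\frac{pDm}{2b}\Big)\le2\sum_{m\ge1}\Big(\frac2n\Big)^m\to0.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:conn}
If $b\le pn/(48\log n)$, then a.s.\ Maker wins the $(1:b)$ games $\ct$ and $\cm$ on $G$.
\end{theorem}

\begin{proof}
Maker builds a $D$-bridged graph $H$ with $D=n/12$. Suppose $H-Z$ has more than $\max\{1,|Z|\}$ components. Divide them into two nonempty groups of at least $|Z|/2$ components each, with vertex sets $U$ and $W$, where $|U|\le|W|$. Then $|Z|\le2|U|$, so $|W|\ge n/4$ and $|U||W|\ge3D|U|\ge D(|U|+|Z|)$. But no edge joins $U$ to $W$, a contradiction.

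The case $Z=\emptyset$ shows that $H$ is connected. For even $n$ we have also verified Tutte's condition.
\end{proof}

This proves parts (i) and (ii) of Theorems~\ref{main1} and~\ref{main2}.

\subsection{Hamiltonian cycle game}

\begin{theorem}\label{t:ham}
If $b\le p\sqrt n/(16\log n)$, then a.s.\ Maker wins the $(1:b)$ game $\ch$ on $G$.
\end{theorem}

\begin{proof}
Maker builds a $D$-bridged graph $H$ with $D=\sqrt n/4$. Any two disjoint sets of size $\lceil2D\rceil$ satisfy (\ref{e:bridge}), so $H$ has independence number $\alpha\le\sqrt n+1$. Suppose a set $Z$ with $|Z|<\alpha$ separates $H$ into nonempty parts $U$ and $W$, where $|U|\le|W|$. Then $|W|\ge n/3\ge D\alpha$, so $|U||W|\ge D|U|(1+|Z|)\ge D(|U|+|Z|)$, a contradiction. Thus $H$ is $\alpha$-connected, and hence Hamiltonian by \cite{ce2}.
\end{proof}

Together with Breaker's results above, this gives part (iii) of both theorems.

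\subsection{Clique game}

Put $r=\binom k2$. For $2\le t<k$ we have $r-\binom t2=(k-t)(k+t-1)/2$. So if $q>0$ and $\lambda:=nq^{(k+1)/2}\le1$, then
\begin{equation}\label{e:ext}
n^{k-t}q^{r-\binom t2}=\big(\lambda q^{(t-2)/2}\big)^{k-t}\le\lambda q^{(t-2)/2}.
\end{equation}
Both players' strategies rest on this estimate.

\begin{theorem}\label{t:cliqueB}
For every $k\ge3$ there is $C$ such that, with $h=\big\lceil C\big(pn^{2/(k+1)}+\log^{k-2}n\big)\big\rceil$, a.s.\ Breaker wins the $(1:2h)$ game $\ck_k$ on $G$.
\end{theorem}

\begin{proof}
Let $s=\lceil\log n\rceil$ and $q=p/h$. Then $q\le n^{-2/(k+1)}/C$, and so $\lambda\le1/C$.

A \emph{marked clique} is a pair $(K,f)$, where $K$ is a $k$-clique of $K_n$ and $f$ is an edge of $K$. A \emph{list} $\sigma$ of length $j$ consists of an edge $e$ of $K_n$ and a sequence $(K^1,f_1),\dots,(K^j,f_j)$ of marked cliques containing $e$, not necessarily distinct. Define two edge sets and a weight by
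\[
B_\sigma=\{e\}\cup\bigcup_iK^i,\qquad A_\sigma=\bigcup_i(K^i-f_i),\qquad w(\sigma)=p^{|B_\sigma|}h^{-|A_\sigma|}.
\]
Let $w_j$ be the total weight of the lists of length $j$, so that $w_0\le n^2$.

Append $(K,f)$ to a list $\sigma$ of length $j<s$. The edges of $B_\sigma$ cover a set $U$ of at most $ks$ vertices. Let $K$ have $t\ge2$ vertices in $U$. For a given $t$ there are at most $r(ks)^{t-2}n^{k-t}$ choices of $(K,f)$. If $t=k$, the weight does not increase. If $t<k$, then $K$ has $m=r-\binom t2$ edges not inside $U$. All of them are new to $B_\sigma$, and all but at most one are new to $A_\sigma$, so the weight is multiplied by at most $p^mh^{1-m}=hq^m$. By (\ref{e:ext}), and since $ks\sqrt q\to0$,
\[
\frac{w_{j+1}}{w_j}\le r(ks)^{k-2}+rh\lambda\sum_{t=2}^{k-1}(ks\sqrt q)^{t-2}\le r(ks)^{k-2}+2rh\lambda\le\frac h{30}
\]
for large $C$. Therefore $w_s\le n^2(h/30)^s\le h^s/n$.

Let $\ca$ consist of the sets $A_\sigma$, one for each list of length $s$ with $B_\sigma\subseteq G$. The expectation of $\sum_{A\in\ca}(1+h)^{-|A|}$ is at most $w_s$. As $h=O(\sqrt n)$, Markov's inequality gives
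\[
(1+h)\sum_{A\in\ca}(1+h)^{-|A|}<h^s\quad\text{a.s.}
\]
Breaker spends $h$ edges per move on the strategy of Lemma~\ref{l:beck}. Maker then never occupies $h^s$ members of $\ca$.

Call $(K,f)$ a \emph{threat} if $K\subseteq G$ and Maker owns $K-f$. No edge ever lies in $h$ threats, since they would form $h^s$ lists whose sets $A_\sigma$ all belong to Maker. So whenever Maker claims an edge $e$, Breaker can spend his other $h$ edges on the free marked edges of all threats containing $e$. Maker never completes a clique: as soon as he claims its last edge but one, Breaker takes the last.
\end{proof}

\begin{theorem}\label{t:cliqueM}
For every $k\ge3$ there is $c>0$ such that, if $b\le cpn^{2/(k+1)}$, then a.s.\ Maker wins the $(1:b)$ game $\ck_k$ on $G$.
\end{theorem}

\begin{proof}
Choose $q$ so that $\lambda=2^{-k-1}$, and put $c=\lambda^{k-2}/(2k^k)$. In $G(n,q)$, let $N$ count the $k$-cliques and $N'$ the pairs of distinct $k$-cliques sharing an edge. Discarding one clique from each such pair leaves at least $N-N'$ edge-disjoint cliques, so $\tau(G(n,q))\ge N-N'$. By (\ref{e:ext}),
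\[
\E N\ge\Big(\frac nk\Big)^kq^r=2cn^2q,\qquad
\E N'\le\E N\sum_{t=2}^{k-1}\binom kt n^{k-t}q^{r-\binom t2}\le2^k\lambda\,\E N=\frac{\E N}2.
\]
Hence $\E\,\tau(G(n,q))\ge cn^2q$.

Put $\theta=q/p$. Since $q\le n^{-2/(k+1)}$, we have $\theta\le b\theta\le c<1$. By Lemma~\ref{l:coin}, Maker wins whenever
\[
\Psi(G):=\E\big[\tau(G_\theta)\mid G\big]-b\theta^2e(G)
\]
is positive. Averaged over $G$, the graph $G_\theta$ is distributed as $G(n,q)$. Thus
\[
\E\Psi\ge cn^2q-b\theta q\binom n2\ge\frac{cn^2q}2.
\]
Adding an edge to $G$ increases each of the two terms $\E[\tau(G_\theta)\mid G]$ and $b\theta^2e(G)$ by an amount in $[0,\theta]$, so it changes $\Psi$ by at most $\theta$. The bounded differences inequality gives $\Pr[\Psi\le0]\le\exp(-c^2n^2p^2)$. This tends to $0$, since $p\ge q=\Omega(n^{-1/2})$.
\end{proof}

Theorems~\ref{t:cliqueB} and~\ref{t:cliqueM} prove Theorem~\ref{main2}(iv). The case $b=1$ of Theorem~\ref{t:cliqueM} is the upper bound in Theorem~\ref{main1}(iv).

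\section{Unbiased games}\label{s:unbiased}

Only the $(1:1)$ clique game remains. Given an ordering of the vertices of a graph, the \emph{back edges} of a vertex are its edges to earlier vertices. The last vertex of a $k$-clique has $k-1$ back edges in that clique, so Breaker wins if he keeps Maker below this number at every vertex.

\begin{theorem}\label{t:unbiased}
Breaker a.s.\ wins the $(1:1)$ game $\ck_k$ on $G$ if $k\ge4$ and $p=o(n^{-2/(k+1)-\eps})$ for a fixed $\eps>0$, and also if $k=3$ and $p=o(n^{-5/9})$.
\end{theorem}

\begin{proof}
Call two $k$-cliques of $G$ adjacent if they share an edge. A \emph{collection} is the union of the cliques in one connected component of this relation. Collections are edge-disjoint, and Breaker always replies in the collection where Maker has just played. So it suffices to win on each collection $A$.

Starting from any edge $xy$ of $A$, we grow a vertex set $W$ from $\{x,y\}$ to $V(A)$. While $W\ne V(A)$, follow a chain of adjacent cliques from one containing $xy$ to one not inside $W$. The first clique of the chain that is not inside $W$ has $t$ vertices in $W$, where $2\le t<k$. Add its other $k-t$ vertices to $W$. This adds at least $\binom k2-\binom t2\ge(k-t)(k+1)/2$ edges to $A[W]$. Hence at every stage
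\begin{equation}\label{e:grow}
e(A[W])\ge1+\frac{k+1}2(|W|-2)=\frac{k+1}2|W|-k.
\end{equation}

Put $\rho=\frac{k+1}2-\frac kL$, where $L=15$ if $k=3$, and $L$ is a large constant if $k\ge4$. In both cases $p=o(n^{-1/\rho})$. For fixed $v\ge1$, the expected number of $v$-sets spanning at least $\rho v$ edges of $G$ is $O(n^vp^{\rho v})=o(1)$. So a.s.\ there is no such set with $v\le L+k$. If $A$ had at least $L$ vertices, some stage would have $L\le|W|\le L+k$, and (\ref{e:grow}) would give such a set. Therefore $v(A)<L$, and every subgraph of $A$ has average degree less than $2\rho<k+1$.

Let $k\ge4$. By repeatedly removing a vertex of minimum degree and placing it last, we order $V(A)$ so that each vertex has at most $k$ back edges. Breaker answers a back edge of a vertex with another back edge of the same vertex whenever he can. Maker gets at most $\lceil k/2\rceil<k-1$ of them.

Let $k=3$, so that $\rho=9/5$. Then $e(A)\le2v(A)-2$. For $v(A)\ge5$ this follows from $e(A)<\frac95v(A)\le2v(A)-1$, and for $v(A)\in\{3,4\}$ it is trivial. Breaker waits for Maker's first edge $xy$ in $A$ and orders $V(A)$ by growing $W$ from this edge. Every vertex after $x$ and $y$ has at least two back edges, which with $xy$ accounts for $2v(A)-3$ edges. So at most one vertex has a third back edge, and Breaker claims this edge at once. He then pairs the two remaining back edges of each vertex and answers either edge of a pair with the other. Maker gets at most one back edge at each vertex, and hence no triangle.
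\end{proof}

\begin{proposition}\label{p:triangle}
If $p=\omega(n^{-5/9})$, then a.s.\ Maker wins the $(1:1)$ game $\ck_3$ on $G$.
\end{proposition}

\begin{proof}
By \cite{er}, $G$ a.s.\ contains $K_5$ minus an edge, that is, a triangle $uvw$ and two further vertices $x,y$ joined to each of $u,v,w$. Maker claims $uv$. By symmetry we may assume that Breaker's reply is $uw$, $uy$, $wy$, or an edge outside this subgraph. Maker claims $vx$, forcing Breaker to take $ux$. If $uw$ is free, Maker claims $vw$ and threatens both $uw$ and $wx$. Otherwise he claims $vy$, forcing $uy$, and then $vw$, which threatens both $wx$ and $wy$.
\end{proof}

Theorem~\ref{t:unbiased} and Proposition~\ref{p:triangle} complete parts (iv) and (v) of Theorem~\ref{main1}.

\section{Open questions}\label{s:open}

The term $\log^{k-2}n$ in Theorem~\ref{t:cliqueB} pays for cliques that bring no new vertex to a list. Theorem~\ref{t:cliqueM} has no such loss, and by \cite{ms} there is none in the unbiased game when $k\ge4$. We do not know the answer to the following case of Problem~4 of \cite{ss}.

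\begin{problem}
Let $k\ge4$. Does $b^p_{\ck_k}=\Theta(pn^{2/(k+1)})$ hold for every $p=\omega(n^{-2/(k+1)})$?
\end{problem}

\end{document}
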